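\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\Dom}{\mathrm{DomFcn}}
\newcommand{\ol}{\overline}
\newcommand{\sub}{\subseteq}
\newcommand{\seq}[1]{\langle #1\rangle}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Ultrafilter bases and domination]
{Ultrafilter bases and domination\\ in computability theory: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lempp, Miller, Nies, and Soskova proved that computing an ultrafilter base
for the computable sets is Medvedev equivalent to computing a function that
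dominates all computable functions. We give a short and elementary proof of
this theorem. In one direction, the dominating function measures how long it
takes to enumerate certain finite subsets of the members of the base. In the
other, the base is obtained by iterating one explicit operation on sets. The
argument needs no effectively closed classes, randomness, jumps, or trees.
The same two ideas give the corresponding theorem for maximal independent
families.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many cardinal characteristics of the continuum record how large a family of
subsets of~$\omega$ must be in order to decide every subset of~$\omega$ in
some sense. Say that a set~$R$ \emph{splits} a set~$C$ if both $C\cap R$ and
$C\setminus R$ are infinite. The \emph{reaping number}~$\mathfrak r$ is the
smallest size of a family of infinite sets such that no one set splits them
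all. A base of a nonprincipal ultrafilter is such a family, and a maximal
independent family generates one. Hence $\mathfrak r$ is a lower bound for
the \emph{ultrafilter number}~$\mathfrak u$ and the \emph{independence
number}~$\mathfrak i$; see Blass~\cite{Blass}.

The study of counterparts of cardinal characteristics in computability theory
goes back to Rupprecht~\cite{Rupprecht}, and was continued by Brendle,
Brooke-Taylor, Ng, and Nies~\cite{BBNN} and by Greenberg, Kuyper, and
Turetsky~\cite{GKT}. Lempp, Miller, Nies, and Soskova~\cite{LMNS} introduced
counterparts of~$\mathfrak u$ and~$\mathfrak i$, and showed that both have
exactly the strength of a dominating function. McDonald~\cite{McD25,McD26}
has since carried their framework over to ideal independent families and to
families of functions. The purpose of this paper is to give a simpler proof
of the theorem from~\cite{LMNS}.

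\subsection{Sequences of sets as mass problems}

We identify a set $F\sub\omega$ with the sequence of its columns
$F_n=\{x\colon \seq{x,n}\in F\}$. The columns of our sequences will be
computable, but an oracle for~$F$ does not come with programs for them. The
symbols $\sub^*$ and $=^*$ denote inclusion and equality up to finitely many
exceptions. Thus $R$ fails to split~$C$ exactly when $C\sub^* R$ or
$C\sub^*\ol R$. As usual, $\seq{\varphi_e}$ and $\seq{W_e}$ are the standard
lists of the partial computable functions and the c.e.\ sets.

A \emph{mass problem} is a class of functions on~$\omega$, where sets count
as their characteristic functions. For mass problems $\mathcal C$
and~$\mathcal D$, the \emph{Medvedev reduction} $\mathcal C\le_s\mathcal D$
holds if a single Turing functional maps every member of~$\mathcal D$ to a
member of~$\mathcal C$. We write $\equiv_s$ if there are reductions both
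ways.

A function~$h$ \emph{dominates}~$f$ if $h(n)\ge f(n)$ for almost all~$n$. The
mass problem $\Dom$ consists of those~$h$ that dominate all computable
functions and have $h(n)\ge n$ everywhere.

\subsection{The mass problems \texorpdfstring{$\U$ and $\I$}{U and I}}

\begin{definition}
Call $F$ \emph{unsplittable} if all the~$F_n$ are infinite computable sets
and no computable set splits all of them.
\end{definition}

The next two definitions restate those of~\cite{LMNS} in this language.

\begin{definition}
An \emph{ultrafilter base} is an unsplittable~$F$ such that $F_0=\omega$ and,
for all~$n$, we have $F_{n+1}\sub^* F_n$ with $F_n\setminus F_{n+1}$
infinite. The class of ultrafilter bases is denoted by~$\U$.
\end{definition}

For a binary string~$\sigma$, let $F_\sigma$ be the set of those~$x$ such
that $F_i(x)=\sigma(i)$ for all $i<|\sigma|$.

\begin{definition}
A sequence~$F$ of computable sets is a \emph{maximal independent family} if
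all the~$F_\sigma$ are infinite and no computable set splits all of them. The
class of these sequences is denoted by~$\I$.
\end{definition}

\subsection{The main theorem and its earlier proof}

\begin{theorem}[Lempp, Miller, Nies, and Soskova~\cite{LMNS}]\label{thm:main}
$\U\equiv_s\Dom\equiv_s\I$.
\end{theorem}

Martin~\cite{Martin} showed that an oracle~$X$ computes a function dominating
all computable functions if and only if it is \emph{high}, that is,
$\emptyset''\le_T X'$. So the oracles that compute ultrafilter bases are
precisely the high ones. We do not use Martin's theorem in the proof.

The proof of $\Dom\le_s\U$ in \cite[Theorem~3.6]{LMNS} builds on an argument
of Jockusch~\cite{Jockusch72}. It constructs a sequence of $\Pi^0_1$-classes,
the $e$-th of which is a singleton if $\varphi_e$ is total and consists of
Martin-L\"of random sets otherwise. This makes totality $\Sigma^0_2$ relative
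to the base. The Limit Lemma and a uniform version of Martin's theorem then
yield the dominating function. The reduction $\U\le_s\Dom$
\cite[Theorem~3.8]{LMNS} approximates the leftmost infinite path in a ternary
tree of sets, and $\I\le_s\Dom$ \cite[Theorem~4.3]{LMNS} takes a further
construction. McDonald~\cite{McD25} gives a more detailed exposition of the
argument for~$\I$. We know of no proof along other lines.

In Section~\ref{sec:U}, we define both reductions for~$\U$ directly. The
dominating function is a maximum of enumeration times, and it is verified by
counting. The ultrafilter base is given by a one-line recursion. Apart from
the definitions, all we need is that a c.e.\ set has infinitely many indices.
Section~\ref{sec:I} deduces the result for~$\I$ from the same arguments.
Section~\ref{sec:other}, which is not needed for Theorem~\ref{thm:main},
applies the first argument to other Boolean algebras.

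\section{Ultrafilter bases and highness}\label{sec:U}

\subsection{From an ultrafilter base to a dominating function}

This direction uses only that an ultrafilter base is unsplittable.

\begin{theorem}\label{thm:lower}
There is a Turing functional that maps each unsplittable~$F$ to a member
of\/~$\Dom$. In particular, $\Dom\le_s\U$.
\end{theorem}

We fix a list of finite ``blocks'' such that each infinite computable set
contains infinitely many of them. The blocks that appear within a given
computable time bound can all be cut by a single computable set. Some~$F_i$
is not split by that set, so the blocks inside~$F_i$ must eventually be slow
to appear.

The way we cut the blocks is the familiar diagonal construction of a
bi-immune set, a relative of Post's construction of a simple
set~\cite{Post}. Running it under a time bound is also an old idea; see
Jockusch~\cite{Jockusch69} and, in complexity theory, Rabin~\cite{Rabin} and
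Balc\'azar and Sch\"oning~\cite{BS}. Bi-immunity is likewise the property of
random sets exploited in \cite[Lemma~3.7]{LMNS}. Reading off a dominating
function from waiting times follows the pattern of the proof by Nies,
Stephan, and Terwijn~\cite{NST} that non-high Schnorr random sets are
Martin-L\"of random.

\begin{proof}
Let the \emph{block}~$B_e$ consist of the first $2e+2$ numbers greater
than~$e$ that are enumerated into~$W_e$, and let $t(e)$ be the stage at which
the last of them appears. If there are not that many numbers, then $B_e$ and
$t(e)$ are undefined.

\medskip
\noindent\emph{Definition of~$h$.} For $i\le n$, use the oracle~$F$ to search
for an $e\ge n$ such that $B_e$ is defined and $B_e\sub F_i$. Let $e(i,n)$ be
the first one found. The search halts, since $F_i$ is infinite and equals
$W_e$ for infinitely many~$e$. Put
\[
h(n)=n+\max_{i\le n}\, t(e(i,n)).
\]

\noindent\emph{Verification.} It suffices to show that $h$ dominates each
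nondecreasing computable function~$f$. Call $e$ \emph{fast} if $t(e)$ is
defined and $t(e)\le f(e)$. This is a decidable property. Go through the
fast~$e$ in increasing order, and for each of them pick the least two
elements $a_e<b_e$ of~$B_e$ that have not been picked before. They exist
because $|B_e|=2e+2$, while at most $2e$ numbers were picked earlier. The set
\[
R=\{a_e\colon e\text{ is fast}\}
\]
is computable because $a_e>e$. No number is picked twice, so $b_e\notin R$.
Thus, if $e$ is fast, then $B_e$ meets both $R$ and~$\ol R$.

Since $F$ is unsplittable, there are $i$ and $m\ge i$ such that
$F_i\setminus[0,m]$ is contained in~$R$ or in~$\ol R$. Let $n\ge m$ and
$e=e(i,n)$. As $\min B_e>e\ge m$, we have $B_e\sub F_i\setminus[0,m]$. So $e$
is not fast, and therefore
\[
h(n)\ge t(e)>f(e)\ge f(n).\qedhere
\]
\end{proof}

\subsection{From a dominating function to an ultrafilter base}

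\begin{theorem}\label{thm:upper}
There is a Turing functional that maps each $h\in\Dom$ to an ultrafilter
base. That is, $\U\le_s\Dom$.
\end{theorem}

Fix $h\in\Dom$. Following Jockusch~\cite{Jockusch72}, we first use~$h$ to
list the computable sets. Let
\[
A_e=\{x\colon \varphi_e(0),\dots,\varphi_e(x)\text{ all converge by stage }
h(x),\text{ and }\varphi_e(x)=1\}.
\]
If $\varphi_e$ is not total, then $A_e$ is finite. If it is total, then $h$
dominates the computable function giving the stage by which
$\varphi_e(0),\dots,\varphi_e(x)$ have converged, and so
$A_e=^*\{x\colon\varphi_e(x)=1\}$. Hence each~$A_e$ is computable, and for
each computable~$R$ there is an~$e$ with $R=^*A_e$.

Next, given sets $C$ and~$A$, we define a subset $C\star A$ of~$C$. For
$x\in C$, declare that
\[
x\in C\star A\iff
\begin{cases}
x\in A & \text{if $C\cap[x,h(x)]$ meets both $A$ and $\ol A$,}\\
|C\cap[0,x)|\text{ is even} & \text{otherwise.}
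\end{cases}
\]
The idea of copying~$A$ where it appears to split~$C$ comes from the proof of
\cite[Theorem~4.3]{LMNS}, and that of keeping every second element from the
proof of \cite[Theorem~3.8]{LMNS}. Here each~$x$ is decided separately by
looking ahead to~$h(x)$, which removes the need for a tree or for a partition
into intervals.

\begin{lemma}\label{lem:star}
Let $C$ and $A$ be computable, with $C$ infinite. Then $C\star A$ and
$C\setminus(C\star A)$ are infinite computable sets, and $A$ splits neither
of them.
\end{lemma}

\begin{proof}
Suppose that $A$ splits~$C$. The least~$y$ such that $C\cap[x,y]$ meets both
$A$ and~$\ol A$ is then a total computable function of~$x$, which $h$
dominates. So the first case applies to almost all $x\in C$. The two sets
therefore differ only finitely from $C\cap A$ and $C\setminus A$,
respectively, and the conclusion follows.

Suppose that $A$ does not split~$C$. Then it splits no subset of~$C$.
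Moreover, the second case applies to almost all $x\in C$. So, up to finite
differences, the two sets consist of the elements of~$C$ in even and in odd
positions. Hence they are infinite and computable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let
\[
F_0=\omega,\qquad F_{e+1}=F_e\star A_e.
\]
The sequence $\seq{A_e}$ is computed uniformly from~$h$, and $C\star A$ is
computed uniformly from $C$, $A$, and~$h$. So this recursion defines a Turing
functional $h\mapsto F$. By Lemma~\ref{lem:star} and induction, each~$F_e$ is
infinite and computable, $F_{e+1}\sub F_e$, and $F_e\setminus F_{e+1}$ is
infinite. Given a computable set~$R$, take~$e$ with $R=^*A_e$. By the lemma,
$R$ does not split~$F_{e+1}$. Thus $F\in\U$.
\end{proof}

\section{Maximal independent families}\label{sec:I}

To finish the proof of Theorem~\ref{thm:main}, we apply the same operation to
all pieces of a partition at once.

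\begin{theorem}
$\I\equiv_s\Dom$.
\end{theorem}

\begin{proof}
If $F\in\I$, then the sets~$F_\sigma$, listed in length-lexicographic order
of~$\sigma$, form an unsplittable sequence that is computed uniformly
from~$F$. So $\Dom\le_s\I$ by Theorem~\ref{thm:lower}.

Conversely, given $h\in\Dom$, define recursively
\[
F_e=\bigcup_{|\sigma|=e}(F_\sigma\star A_e).
\]
The sets $F_\sigma$ with $|\sigma|=e$ depend only on $F_0,\dots,F_{e-1}$, so
$F$ is computed uniformly from~$h$. Since these sets partition~$\omega$, for
$|\sigma|=e$ we have
\[
F_{\sigma1}=F_\sigma\star A_e
\qquad\text{and}\qquad
F_{\sigma0}=F_\sigma\setminus(F_\sigma\star A_e).
\]
By Lemma~\ref{lem:star} and induction, each~$F_\sigma$ is infinite and
computable, and hence each~$F_e$ is computable. The lemma also shows that
$A_e$ splits no~$F_\tau$ with $|\tau|=e+1$. As every computable set differs
finitely from some~$A_e$, we conclude that $F\in\I$.
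\end{proof}

In this construction, each~$A_e$ differs finitely from a union of
sets~$F_\tau$ with $|\tau|=e+1$. So we also recover the stronger conclusion
obtained with \cite[Theorem~4.3]{LMNS}: the~$F_e$ are free generators of the
Boolean algebra of computable sets modulo finite sets.

\section{Other Boolean algebras}\label{sec:other}

Let $\mathcal K$ be a countable Turing ideal, and let $\mathbb B$ be the
Boolean algebra of sets whose degree is in~$\mathcal K$. Replacing
``computable set'' by ``member of~$\mathbb B$'' in our definitions gives the
notions of a \emph{$\mathbb B$-unsplittable} sequence and a
\emph{$\mathbb B$-ultrafilter base}. By \cite[Proposition~1.6]{LMNS}, each
$\mathbb B$-ultrafilter base computes a function not dominated by any
function of degree in~$\mathcal K$. For some ideals, our argument gives more.
An infinite set~$C$ is \emph{effectively immune} if there is a computable
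function~$p$ such that $W_j\sub C$ implies $|W_j|\le p(j)$.

\begin{prop}
Suppose that no member of\/~$\mathbb B$ is effectively immune. Then the
functional of Theorem~\ref{thm:lower} maps each $\mathbb B$-unsplittable~$F$
to a function that dominates all functions of degree in~$\mathcal K$.
\end{prop}

\begin{proof}
We first check that the searches halt. Otherwise, there are an infinite
$C\in\mathbb B$ and an~$n$ such that $C$ contains no block~$B_e$ with
$e\ge n$. Given~$j$, use padding to compute an $e\ge n$ with $W_e=W_j$. If
$W_j\sub C$, then $B_e$ must be undefined, so
$|W_j|\le(e+1)+(2e+1)$. Hence $C$ is effectively immune, a contradiction.

Now let $f$ be nondecreasing and of degree in~$\mathcal K$. The set~$R$ built
in the proof of Theorem~\ref{thm:lower} is computable from~$f$. So
$R\in\mathbb B$, and the rest of that proof applies unchanged.
\end{proof}

\end{document}
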